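\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cO}{\mathcal{O}}

\title{First extension groups of Verma modules and the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe described recursively the image of the first extension group of two Verma modules in that of the antidominant and the dominant Verma module.
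We give a short proof of his theorem by computing how the center acts on an extension.
In a regular block, the image is the span of the roots along any maximal chain of the Bruhat interval.
In a singular block, one of the original assertions is false, already for $\mathfrak{sl}_4$.
We prove a corrected form of it and determine the blocks in which the original form holds.
\end{abstract}

\maketitle

\section{Introduction}
Homomorphisms between Verma modules have long been classified, but the extensions between them in the category $\cO$ are not understood, even in degree one.
The work of Gabber and Joseph~\cite{GJ} suggested that the dimensions of the extension groups might be given by $R$-polynomials, and Boe~\cite{Boe} showed that they are not.
Mazorchuk computed $\Ext^1$ into the dominant Verma module of a regular block~\cite[Theorem~32]{Maz}.
Abe extended this to a description of a natural quotient of $\Ext^1$ for any two Verma modules~\cite[Theorem~1.1]{Abe}.
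Some numerical consequences of that description were later recovered by Carlin~\cite[\S4]{Car}.
This paper gives a simpler proof of Abe's theorem.

To state it, let $\fg\supset\fb\supset\fh$ be a semisimple Lie algebra, a Borel subalgebra and a Cartan subalgebra, over an algebraically closed field $K$ of characteristic zero.
Let $(W,S)$ be the Weyl group, with unit $e$ and longest element $w_0$.
Write $\alpha_s$ for the simple root of $s\in S$, $\rho$ for half the sum of the positive roots, and $M(\mu)$ for the Verma module of highest weight $\mu-\rho$.
For a dominant integral $\lambda\in\fh^*$, each $M(x\lambda)$ is identified with a submodule of $M(\lambda)$ containing $M(w_0\lambda)$.
These inclusions define
\[
V_\lambda(x,y)=\Imm\bigl(\Ext^1_\cO(M(x\lambda),M(y\lambda))\to\Ext^1_\cO(M(w_0\lambda),M(\lambda))\bigr),
\]
a subspace of $V_\lambda=V_\lambda(w_0,e)$.
We compare it with
\[
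D(x,y)=\sum_{y\le z\le x}(z^{-1}-y^{-1})\fh^*\subset\fh^*.
\]
Let $W_\lambda$ be the stabilizer of $\lambda$ and $S_\lambda=S\cap W_\lambda$.
Let $C$ be the coinvariant algebra of $W$, graded with $\fh$ in degree one.

\begin{Theorem}[Theorems~\ref{thm:formula}, \ref{thm:recursion} and \ref{thm:singular}, Proposition~\ref{prop:dim}]\label{thm:main}
Let $\lambda\in\fh^*$ be dominant and integral, and let $x,y\in W$.
\begin{enumerate}
\item For regular $\lambda$, the action of the center gives an isomorphism $V_\lambda\simeq\fh^*$ which carries $V_\lambda(x,y)$ onto $D(x,y)$.
Thus $V_\lambda$ is a $W$-module isomorphic to $\fh^*$.
Let $v_s\in V_\lambda$ correspond to $\alpha_s$.
\item For regular $\lambda$ and $s\in S$ with $xs>x$:
\begin{enumerate}
\item $V_\lambda(xs,y)=s(V_\lambda(x,ys))$ when $ys<y$;
\item $V_\lambda(xs,y)=Kv_s+s(V_\lambda(x,y))$ when $ys>y$ and $x\ge y$.
\end{enumerate}
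\item For any $\lambda$, the translation functor $T=T_\rho^\lambda$ gives a linear map $V_\rho\to V_\lambda$ with kernel $\sum_{s\in S_\lambda}Kv_s$, and
\[
T(V_\rho(x,y))=V_\lambda(x,y)\cap T(V_\rho)\qquad(x\ge y).
\]
We have $T(V_\rho(x,y))=V_\lambda(x,y)$ for all $x\ge y$ if and only if the algebra $C^{W_\lambda}$ is generated in degree one.
\end{enumerate}
\end{Theorem}

Apart from the closed formula in (1), this differs from \cite[Theorem~1.1]{Abe} in two ways.
First, we display the condition $x\ge y$, which appears in \cite[Theorem~4.3]{Abe} and cannot be omitted (Remark~\ref{rem:order}).
Second, Abe asserts $T(V_\rho(x,y))=V_\lambda(x,y)$ for every $\lambda$.
\emph{That assertion is false}: it fails for $\fg=\mathfrak{sl}_4$ and $(x,y)=(w_0,e)$ (Example~\ref{ex:sl4}).
Part (3) proves it for exactly those $\lambda$ for which it is true.
For the other $\lambda$, we determine only the part of $V_\lambda(x,y)$ lying in $T(V_\rho)$.
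We also recover the comparison with $R$-polynomials, in the form given in the erratum to \cite{Abe} (Corollary~\ref{cor:R}).

The proof in \cite{Abe} constructs the $W$-action from shuffling functors and their braid relations.
It identifies the action by calculations in ranks one and two, and then obtains the recursion from the Koszul grading of $\cO$ and graded translation functors.
We use none of these.
A central element which kills two Verma modules acts on an extension of one by the other through a multiple of their inclusion.
For regular $\lambda$, these multiples form a vector in $\fh^*$.
Deforming highest weights to first order produces every vector of $D(x,y)$.
No other vector occurs, because the extension is a quotient of a module filtered by deformed Verma modules from the interval $[y,x]$.
Beyond basic facts on $\cO$ and the Bruhat order, we need only Soergel's Endomorphismensatz.
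It concerns the single space $V_\lambda$, and takes the place of the dimension count which \cite{Abe} draws from \cite{Maz}.

Several ingredients come from earlier work.
Deformation of highest weights is the method of \cite{Jan,GJ,Soe}.
Abe already evaluates a natural endomorphism on an extension, using the one given by wall-crossing~\cite[\S3]{Abe}.
The space $D(x,y)$ was studied in connection with torus orbits by Tsukerman and Williams~\cite{TW} in type $A$, and by Gao and Hodges, in whose notation it is $\mathrm{AD}(y^{-1},x^{-1})$.
Its description by chains and its recursion are in \cite[\S3.1]{GH}; we include proofs.

Section~\ref{sec:prelim} collects the facts we use.
Section~\ref{sec:center} contains the main argument, which treats all $\lambda$ at once.
Parts (1) and (2) are deduced in Section~\ref{sec:regular}, and part (3) in Section~\ref{sec:singular}.

\section{Preliminaries}\label{sec:prelim}
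Throughout, $\lambda$ is dominant integral and $\fn=[\fb,\fb]$.
We write $\Ext^1$ for extensions in $\cO$ and $\Ext^1_\fg$ for extensions of arbitrary $\fg$-modules.
The simple quotient of $M(\mu)$ is $L(\mu)$, and the shortest element of $xW_\lambda$ is $\underline{x}$.
Identify the center $Z$ of $U(\fg)$ with $K[\fh^*]^W$, so that $c\in Z$ acts on $M(\mu)$ by $c(\mu)$.
It is a polynomial ring in $\dim\fh$ variables.
Put $\fm=\{c\in Z\mid c(\lambda)=0\}$.

The first three of the following facts can be found in \cite[Chapters~4--7]{Hum}.
The fourth is Soergel's Endomorphismensatz~\cite{Soe}.
(Integral blocks are defined over $\mathbb{Q}$, so the choice of $K$ is immaterial.)
\begin{itemize}
\item[(O1)] A nonzero map $M(\mu)\to M(\mu')$ is injective and unique up to a scalar.
Write $\mu\preceq\mu'$ if one exists; then $\mu\in W\mu'$.
We have $x\lambda\preceq y\lambda$ if and only if $\underline{x}\ge\underline{y}$, and this holds when $x\ge y$.
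\item[(O2)] $\Ext^1(M(\mu),M(\mu'))=0$ unless $\mu\prec\mu'$.
\item[(O3)] The module $L=M(w_0\lambda)$ is simple.
It is the socle of each $M(x\lambda)$ and has multiplicity one there.
Its projective cover $P$ is injective and has a Verma flag starting with the submodule $M(\lambda)$.
\item[(O4)] The map $Z\to\End(P)$ is surjective, and $\End(P)\simeq C^{W_\lambda}$.
\end{itemize}

\begin{Lemma}\label{lem:factor}
Let $Y\in\cO$ have a flag with factors of the form $M(x\lambda)$.
A map $\varphi\colon P\to Y$ with $\fm\varphi=0$ factors through $P\to L$.
\end{Lemma}
\begin{proof}
Suppose that $N=\varphi(P)$ is nonzero.
By projectivity and (O4), we have $\Hom(P,N)=\varphi\End(P)=K\varphi$.
So $L$ occurs only once in $N$, namely as its top.
Every nonzero submodule of $Y$ contains $L$ by (O3), so the radical of $N$ is zero.
\end{proof}

Put $D_\lambda=\sum_{s\in S_\lambda}K\alpha_s$, and define
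\[
\partial_\lambda\colon\fh^*\to(\fm/\fm^2)^*,\qquad
\partial_\lambda(\nu)(c)=\tfrac{d}{dt}\,c(\lambda+t\nu)\big|_{t=0}.
\]

\begin{Lemma}\label{lem:interpolation}
If $h\in\fh$ is annihilated by $D_\lambda$ and $n\ge1$, there is $c\in\fm$ with
\[
c(\lambda+t\nu)\equiv t\nu(h)\pmod{t^{n+1}}\qquad\text{for all }\nu\in\fh^*.
\]
Consequently $\Ker\partial_\lambda=D_\lambda$, and $\partial_\lambda$ is bijective when $\lambda$ is regular.
\end{Lemma}
\begin{proof}
Choose $f\in K[\fh^*]$ whose Taylor polynomial of degree $n$ is $h-\lambda(h)$ at $\lambda$ and zero at the other points of $W\lambda$.
Since $W_\lambda$ fixes $h$, the element $c=|W_\lambda|^{-1}\sum_{w\in W}wf$ is as required.
This gives $\Ker\partial_\lambda\subset D_\lambda$.
Conversely, $c(\lambda+t\alpha_s)$ is even in $t$ for all $c\in Z$ and $s\in S_\lambda$.
The last claim follows from $\dim\fm/\fm^2=\dim\fh$.
\end{proof}

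We use two standard properties of the Bruhat order.
The first is the lifting property~\cite[Proposition~2.2.7]{BB}: if $us>u$ and $zs<z$, then the conditions $u\le z$, $us\le z$ and $u\le zs$ are equivalent.
The second follows from shellability~\cite[\S2.7]{BB}: one can pass between any two maximal chains of an interval by changing one element at a time.

\begin{Lemma}\label{lem:chain}
Let $y=z_0<\dots<z_k=x$ be any maximal chain of $[y,x]$, and write $z_i=z_{i-1}s_{\beta_i}$ with roots $\beta_i$.
Then $D(x,y)=\sum_iK\beta_i$.
\end{Lemma}
\begin{proof}
The image of $z_i^{-1}-z_{i-1}^{-1}=(s_{\beta_i}-1)z_{i-1}^{-1}$ is $K\beta_i$.
Hence $D(x,y)$ is the sum of the spaces $\sum_iK\beta_i$ over all maximal chains.
It remains to see that changing one element $z_i$ does not change this space.
The product of two distinct reflections is a nontrivial rotation in the plane of their roots (cf.\ \cite[Lemma~3.1]{Dye}).
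So $K\beta_i+K\beta_{i+1}=\Imm(z_{i-1}^{-1}z_{i+1}-1)$, which does not involve $z_i$.
\end{proof}

\section{Action of the center}\label{sec:center}
In this section we assume $x\ge y$.
Let $a\in\Ext^1_\fg(M(x\lambda),M(y\lambda))$ be the class of
\begin{equation}\label{eq:E}
0\to M(y\lambda)\to E\to M(x\lambda)\to0.
\end{equation}
An endomorphism of $E$ which is zero on both ends induces a map $M(x\lambda)\to M(y\lambda)$, and by (O1) this map is a scalar times the inclusion.
For the endomorphism given by $c\in\fm$, call the scalar $\kappa(a)(c)$.
An element $h\in\fh$ acts locally finitely on $E$, and its nilpotent part commutes with $\fg$ because $\operatorname{ad}h$ is semisimple.
For this nilpotent part, call the scalar $\eta(a)(h)$.
We obtain
\[
\kappa(a)\in(\fm/\fm^2)^*,\qquad \eta(a)\in\fh^*.
\]
Both kinds of endomorphisms commute with all module maps.
Therefore $\kappa$ and $\eta$ are linear in $a$, and are unchanged when $a$ is pulled back or pushed forward along inclusions of Verma modules.
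Note that $E\in\cO$ if and only if $\eta(a)=0$.

\begin{Lemma}\label{lem:injective}
The map $\kappa$ is injective on $V_\lambda$.
\end{Lemma}
\begin{proof}
Let $0\to M(\lambda)\to E\to L\to0$ represent $a\in V_\lambda$, and lift $P\to L$ to $\varphi\colon P\to E$.
If $\kappa(a)=0$, then $\fm E=0$.
By Lemma~\ref{lem:factor}, $\varphi$ factors through $L$ and so splits the sequence.
\end{proof}

We now construct extensions.
Let $a$ be a self-extension of the $\fg$-module $M(z\lambda)$.
Its highest generalized weight space is killed by $\fn$, and is a copy of $K[t]/(t^2)$ on which $\fh$ acts by $z\lambda-\rho+t\eta(a)$.
So $c\in\fm$ acts there by $c(z\lambda+t\eta(a))=c(\lambda+tz^{-1}\eta(a))$.
In other words,
\begin{equation}\label{eq:self}
\kappa(a)=\partial_\lambda(z^{-1}\eta(a)).
\end{equation}
Every $\nu\in\fh^*$ occurs as $\eta(a)$: induce the $\fb$-module $K[t]/(t^2)$ of weight $z\lambda-\rho+t\nu$.
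Let $a(z,\nu)$ be the image of this class in $\Ext^1_\fg(M(w_0\lambda),M(\lambda))$.

If $y\le z\le x$, then $a(z,\nu)$ and $a(y,\nu)$ both come from $\Ext^1_\fg(M(x\lambda),M(y\lambda))$.
Their difference there has $\eta=0$, so it is an extension in $\cO$.
Thus
\begin{equation}\label{eq:lower}
\begin{gathered}
a(z,\nu)-a(y,\nu)\in V_\lambda(x,y),\\
\kappa\bigl(a(z,\nu)-a(y,\nu)\bigr)=\partial_\lambda(z^{-1}\nu-y^{-1}\nu).
\end{gathered}
\end{equation}

To bound $V_\lambda(x,y)$ from above, we deform over $K[[t]]$.
A \emph{deformed module} is a $\fg\otimes K[[t]]$-module $X=\bigoplus_\mu X_\mu$, with $\mu$ running over the integral weights, such that $\fh$ acts on $X_\mu$ by $\mu+t\rho$.
Modules in $\cO$ with integral weights are deformed modules with $t=0$.
Write $\Ext^1_t$ for extensions of deformed modules.
Let $M_t(\mu)$ be induced from the $\fb$-module $K[[t]]$ of weight $\mu-\rho+t\rho$.
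It is free over $K[[t]]$, its reduction modulo $t$ is $M(\mu)$, and $c\in Z$ acts on it by $c(\mu+t\rho)$.

\begin{Lemma}\label{lem:deformed}
The group $H=\Ext^1_t(M_t(\mu),M_t(\mu'))$ vanishes unless $\mu\prec\mu'$, and it is always killed by $t$.
\end{Lemma}
\begin{proof}
By Frobenius reciprocity, $H=H^1(\fn,M_t(\mu'))_{\mu-\rho}$, which is finitely generated over $K[[t]]$.
The long exact sequence for multiplication by $t$ embeds $H/tH$ in
\[
H^1(\fn,M(\mu'))_{\mu-\rho}=\Ext^1(M(\mu),M(\mu')).
\]
So the first claim follows from (O2) and Nakayama's lemma.
If $\mu\prec\mu'$, the Casimir element shows that $H$ is killed by $|\mu'+t\rho|^2-|\mu+t\rho|^2=2t(\mu'-\mu,\rho)$, and $(\mu'-\mu,\rho)>0$.
\end{proof}

\begin{Lemma}\label{lem:cover}
If the module $E$ in \eqref{eq:E} lies in $\cO$, then it is a quotient of a deformed module $X$ having a finite flag with factors $M_t(\mu)$, where $x\lambda\preceq\mu\preceq y\lambda$.
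\end{Lemma}
\begin{proof}
Let $B$ be a finite-dimensional $\fb$-submodule which generates $E$.
Put $Q=U(\fg)\otimes_{U(\fb)}(B\otimes K[[t]])$, where $\fb$ acts on $K[[t]]$ by $t\rho$.
Then $Q$ maps onto $E$ and has a finite flag with factors of the form $M_t(\mu)$.
The sets
\[
I'=\{\mu\mid\mu\succeq x\lambda\},\qquad I''=\{\mu\in I'\mid\mu\not\preceq y\lambda\}
\]
are closed upwards.
By Lemma~\ref{lem:deformed}, we can therefore exchange adjacent factors until those indexed by $I'$ form a submodule $Q'$, and those indexed by $I''$ form a submodule $Q''\subset Q'$.

The map $Q'\to E$ is still surjective.
Otherwise $E$ and $Q/Q'$ would have a common simple quotient $L(\mu)$.
The flag of $E$ would give $\mu\in\{x\lambda,y\lambda\}\subset I'$, and that of $Q/Q'$ would give $\mu\notin I'$.
The map $Q''\to E$ is zero, since $\Hom(M(\mu),E)=0$ for $\mu\not\preceq y\lambda$.
Take $X=Q'/Q''$.
\end{proof}

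\begin{Proposition}\label{prop:key}
For $x\ge y$, we have $\kappa(V_\lambda(x,y))\cap\partial_\lambda(\fh^*)=\partial_\lambda(D(x,y))$.
\end{Proposition}
\begin{proof}
The inclusion $\supset$ is \eqref{eq:lower}.
Conversely, let \eqref{eq:E} be an extension in $\cO$ whose class $a$ satisfies $\kappa(a)=\partial_\lambda(\xi)$.
We must show that $\xi\in D(x,y)+D_\lambda$.
So we take $h\in\fh$ annihilated by $D(x,y)+D_\lambda$ and prove that $\xi(h)=0$.

One can go up from $\underline{y}$ to $y$ by right multiplications by elements of $S_\lambda$.
Hence Lemma~\ref{lem:chain} gives $D(x,\underline{y})\subset D(x,y)+D_\lambda$.
It follows that the scalar $k=(z^{-1}\rho)(h)$ is the same for all $z\in[\underline{y},x]$.

Take $X$ as in Lemma~\ref{lem:cover}.
By (O1), its factors are $M_t(z_i\lambda)$ with $z_i\in[\underline{y},x]$.
By Lemma~\ref{lem:deformed}, the extension class at each step of its flag is killed by a power of $t$.
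So, by induction on the length of the flag, there are $n\ge1$ and a submodule $X'$ such that
\[
t^nX\subset X'\subset X,\qquad X'\simeq\bigoplus_iM_t(z_i\lambda).
\]
Choose $c$ for $h$ and $n$ as in Lemma~\ref{lem:interpolation}.
It acts on $M_t(z_i\lambda)$ by
\[
c(z_i\lambda+t\rho)=c(\lambda+tz_i^{-1}\rho)\equiv kt\pmod{t^{n+1}}.
\]
Hence $t^n(c-kt)X\subset(c-kt)X'\subset t^{n+1}X$.
As $X$ has no $t$-torsion, we get $cX\subset tX$, and so $cE=0$.
Therefore $\xi(h)=\partial_\lambda(\xi)(c)=\kappa(a)(c)=0$.
\end{proof}

\section{Regular case}\label{sec:regular}
Here $\lambda$ is regular, so that $\partial_\lambda$ is bijective.

\begin{Theorem}\label{thm:formula}
The map $\partial_\lambda^{-1}\kappa\colon V_\lambda\to\fh^*$ is an isomorphism.
It carries $V_\lambda(x,y)$ onto $D(x,y)$ for all $x,y\in W$.
\end{Theorem}
\begin{proof}
For $x\ge y$, the second claim is Proposition~\ref{prop:key}.
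Otherwise $D(x,y)$ is an empty sum, and $V_\lambda(x,y)=0$ by (O2).
The map is injective by Lemma~\ref{lem:injective}, and surjective because $D(w_0,e)$ contains every simple root.
\end{proof}

From now on we identify $V_\lambda$ with the $W$-module $\fh^*$, so that $v_s=\alpha_s$.

\begin{Theorem}\label{thm:recursion}
Let $x,y\in W$ and $s\in S$ satisfy $xs>x$.
\begin{enumerate}
\item When $ys<y$, we have $V_\lambda(xs,y)=s(V_\lambda(x,ys))$.
\item When $x\ge y$, we have $V_\lambda(xs,y)=Kv_s+s(V_\lambda(x,y))$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We check both formulas for $D$, using Lemma~\ref{lem:chain} and the fact that $s$ acts trivially on $\fh^*/K\alpha_s$.

(1) Put $u=ys$.
By the lifting property, $xs\ge y$ if and only if $x\ge u$, and we may assume that both hold.
Suppose first that $x\ge y$.
Extending a maximal chain of $[y,x]$ by $u$ or by $xs$, we see that $D(x,u)$ and $D(xs,y)$ both equal $K\alpha_s+D(x,y)$.
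This space is stable under $s$.
Suppose next that $x\not\ge y$.
Then every $z\in[u,x]$ satisfies $zs>z$, since otherwise the lifting property would give $y\le z\le x$.
So right multiplication by $s$ takes a maximal chain of $[u,x]$ to one of $[y,xs]$, and it replaces each $\beta_i$ by $s\beta_i$.

(2) Extending a maximal chain of $[y,x]$ by $xs$ gives
\[
D(xs,y)=K\alpha_s+D(x,y)=K\alpha_s+s(D(x,y)).\qedhere
\]
\end{proof}

\begin{Remark}
Our $W$-action is the same as that of \cite{Abe}, because there is only one action which is isomorphic to $\fh^*$ and satisfies the recursion.
Indeed, the recursion gives $Kv_s=V_\lambda(s,e)$, and $s$ acts by $-1$ on this line.
For $s'\ne s$ and $v\in V_\lambda(s',e)$, it shows that $s(v)$ is the unique element of $V_\lambda(s's,s)$ congruent to $v$ modulo $V_\lambda(s,e)$.
\end{Remark}

Let $R_{y,x}$ be the $R$-polynomial of \cite[\S2]{KL}, and let $r(x,y)$ be the coefficient of $q$ in $(-1)^{\ell(x)-\ell(y)-1}R_{y,x}(q)$, where $\ell$ is the length function.

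\begin{Corollary}\label{cor:R}
We have $\dim V_\lambda(x,y)\le r(x,y)$, with equality if $y=e$ or $x=w_0$.
\end{Corollary}
\begin{proof}
Both sides vanish unless $x>y$.
Let $xs>x$ and $xs\ge y$.
The recursion for $R$-polynomials gives $r(xs,y)=r(x,ys)$ if $ys<y$.
If $ys>y$, it shows that $r(xs,y)-r(x,y)$ is $0$ when $x\ge ys$ and $1$ otherwise.
Since $\alpha_s\in D(x,y)$ when $x\ge ys>y$, the inequality follows from Theorem~\ref{thm:recursion} by induction on length.
For $y=e$, this recursion and Lemma~\ref{lem:chain} show that both sides count the distinct letters in a reduced word for $x$.
Finally, $R_{y,w_0}=R_{e,w_0y}$ by \cite[Lemma~2.1]{KL}, and $D(w_0,y)=D(w_0y,e)$ because $z\mapsto w_0z$ reverses chains and preserves their roots.
\end{proof}

\section{Singular case}\label{sec:singular}
Now $\lambda$ is any dominant integral weight, and $V_\rho=\fh^*$ as above.
The functor $T=T_\rho^\lambda$ tensors with a finite-dimensional module and then projects to a generalized central character.
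It is thus defined and exact on all the extensions of Section~\ref{sec:center}, including those outside $\cO$.
We have $TM(z\rho)\simeq M(z\lambda)$ by \cite[\S7.6]{Hum}.
Fix an identification $TM(\rho)=M(\lambda)$.
By (O1), $T$ then takes the submodule $M(z\rho)$ to the submodule $M(z\lambda)$.
So it induces a linear map $T\colon V_\rho\to V_\lambda$, and it commutes with the maps of extension groups given by the inclusions.

\begin{Theorem}\label{thm:singular}
The kernel of $T\colon V_\rho\to V_\lambda$ equals $\sum_{s\in S_\lambda}Kv_s$.
For $x\ge y$, we have $T(V_\rho(x,y))=V_\lambda(x,y)\cap T(V_\rho)$.
\end{Theorem}
\begin{proof}
Since $\fh$ acts semisimply on finite-dimensional $\fg$-modules, $T$ takes the nilpotent part of $h\in\fh$ on $E$ to its nilpotent part on $TE$.
Hence $T$ preserves $\eta$.
For the classes $a(z,\nu)$ attached to the weight $\rho$, formula \eqref{eq:self} therefore gives $\kappa(Ta(z,\nu))=\partial_\lambda(z^{-1}\nu)$.
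By \eqref{eq:lower}, the difference $a(z,\nu)-a(e,\nu)$ is the vector $z^{-1}\nu-\nu$ of $V_\rho=\fh^*$, and such vectors span $\fh^*$.
So $\kappa\circ T=\partial_\lambda$ on $V_\rho$.
As $\kappa$ is injective on $V_\lambda$, the first claim follows from Lemma~\ref{lem:interpolation}, and the second from Proposition~\ref{prop:key} and Theorem~\ref{thm:formula}.
\end{proof}

It remains to decide when $T(V_\rho)=V_\lambda$.
Let $\fr$ be the maximal ideal of $A=\End(P)\simeq C^{W_\lambda}$.

\begin{Proposition}\label{prop:dim}
We have $\dim V_\lambda=\dim\fr/\fr^2$.
Consequently, $T(V_\rho(x,y))=V_\lambda(x,y)$ holds for all $x\ge y$ if and only if $C^{W_\lambda}$ is generated in degree one.
\end{Proposition}
\begin{proof}
We begin as in \cite[Lemma~33]{Maz}.
Put $Y=P/M(\lambda)$.
Since $P$ is injective with socle $L\subset M(\lambda)$, we have $V_\lambda\simeq\Hom(L,Y)$.
By Lemma~\ref{lem:factor} and (O4), this is the subspace of $\Hom(P,Y)$ killed by $\fr$.
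Moreover $\Hom(P,Y)=A/J$, where $J=\Hom(P,M(\lambda))$ is a one-dimensional ideal by (O3).

The algebra $A$ is the cohomology ring of a partial flag variety, so it carries the nondegenerate Poincar\'e pairing.
For this pairing $J=\fr^\perp$, and $f\fr\subset\fr^\perp$ if and only if $f\in(\fr^2)^\perp$.
Hence $V_\lambda\simeq(\fr^2)^\perp/\fr^\perp\simeq(\fr/\fr^2)^*$.

By Theorem~\ref{thm:singular}, the stated equalities all hold if and only if $T(V_\rho)=V_\lambda$.
Now $\dim T(V_\rho)=\#(S\setminus S_\lambda)$ is the dimension of the degree one part $\fh^{W_\lambda}$ of $C^{W_\lambda}$.
It equals $\dim\fr/\fr^2$ exactly when that part generates the algebra.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{Example}\label{ex:sl4}
Let $\fg=\mathfrak{sl}_4$ and let $\lambda$ be the second fundamental weight, so that $S_\lambda=\{s_1,s_3\}$.
Then $C^{W_\lambda}$ is the cohomology ring of the Grassmannian of planes in $\mathbb{C}^4$.
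It is generated by two Chern classes, and both are needed, since its graded pieces have dimensions $1,1,2,1,1$.
So $\dim V_\lambda=2$, whereas $\dim T(V_\rho)=1$.
The step of \cite{Abe} which fails here is Lemma~2.1 of that paper, which gives $\dim V_\lambda=\#(S\setminus S_\lambda)$ for singular as well as regular $\lambda$.
\end{Example}

\begin{Remark}\label{rem:order}
The condition $x\ge y$ in Theorem~\ref{thm:main} is needed in both places.
Let $s\ne s'$ be simple reflections.
In (2)(b), the pair $(x,y)=(e,s')$ would give $v_s\in V_\lambda(s,s')=0$.
In (3), if $S_\lambda=\{s\}$, then $V_\rho(s',s)=0$, while $V_\lambda(s',s)=V_\lambda(s',e)$ contains $Tv_{s'}\ne0$.
Nothing is lost by imposing it, because $V_\lambda(x,y)=V_\lambda(\underline{x},\underline{y})$, and this space is zero unless $\underline{x}\ge\underline{y}$.
\end{Remark}

\end{document}
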